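\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{repconj}{Theorem \ref{thm:conj}}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repsign}{Corollary \ref{cor:sign}}
\newtheorem*{repsurg}{Theorem \ref{thm:surgery}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
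\newcommand{\wt}{\widetilde}
\newcommand{\sgm}{\overline{\sigma}}
\newcommand{\spinc}{Spin$^c$}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\title[Satellites of even winding number]{Correction terms and satellite operators of even winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Johanningsmeier, Kim and Miller: a satellite operator $P$ of non-zero even winding number never commutes with inversion in the smooth concordance group. In fact, the knots $P(T(2,p))\# P(-T(2,p))$, with $p$ a sufficiently large prime, are linearly independent.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A \emph{pattern} is an oriented knot $P$ in the solid torus $V=S^1\times D^2$. Its \emph{winding number} is its class in $H_1(V)=\Z$. Tying $V$ into a knot $K$, with framing zero, turns $P$ into the satellite knot $P(K)$. This defines a self-map of the concordance group $\cC$. We work in the smooth category, and $-K$ denotes the reversed mirror image of $K$.

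Hedden conjectured that the only homomorphisms of $\cC$ obtained in this way are zero, the identity and reversal; see \cite[Conjecture 1.2]{JKM}. Partial results can be found in \cite{CK,Eld,JKM,LMP,Mil}. A much weaker condition than being a homomorphism is that $P$ commutes with inversion, that is,
\begin{equation}\label{eq:odd}
P(-K)=-P(K)\ \text{ in $\cC$ for every knot $K$.}
\end{equation}
The trivial pattern satisfies \eqref{eq:odd}, and Miller \cite{Mil} found patterns of every odd winding number that satisfy it. The remaining winding numbers are the subject of the following conjecture.

\begin{conjecture}[{Johanningsmeier, Kim and Miller \cite[Conjecture 1.4]{JKM}}]\label{conj:jkm}
No pattern of non-zero even winding number satisfies \eqref{eq:odd}.
\end{conjecture}

Lidman, Miller and Pinz\'on-Caicedo \cite{LMP} obstructed \eqref{eq:odd} using $d$--invariants of cyclic branched covers. Their criterion requires, in particular, that the linking numbers between the lifts of a meridian of $V$ do not take both signs. Johanningsmeier, Kim and Miller verified this criterion whenever the winding number is even and not divisible by $8$, which proves the conjecture in those cases. They also gave a pattern of winding number $8$ to which the criterion does not apply.

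\subsection{Main results}
We prove Conjecture~\ref{conj:jkm} in a stronger form. Write $T_p$ for the positive torus knot $T(2,p)$.

\begin{repconj}
Let $P$ be a pattern of non-zero even winding number. There is a number $p_0$ such that the knots $P(T_p)\#P(-T_p)$, for $p>p_0$ prime, are linearly independent in $\cC$.
\end{repconj}

Together with Miller's examples, this shows that \eqref{eq:odd} holds for some pattern of winding number $w$ if and only if $w$ is odd or zero.

The reason behind the theorem is that these patterns have a handedness, and that the induced map on $\cC$ remembers it. Let $m$ be the largest power of $2$ dividing the winding number. Embed $V$ in $S^3$ as a neighborhood of the unknot $U$, and let $\eta$ be the core of the complementary solid torus. It has $m$ lifts $\eta_1,\ldots,\eta_m$ to the $m$--fold cyclic branched cover of $P(U)$. Set
\begin{equation}\label{eq:ell}
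\ell(P)=\sum_{k=2}^m\lk(\eta_1,\eta_k)\in\Q.
\end{equation}
This number is never zero; see Proposition~\ref{prop:odd}. We call $P$ \emph{right-handed} if $\ell(P)>0$ and \emph{left-handed} if $\ell(P)<0$.

\begin{repmain}
Let $m\ge2$ be a power of $2$. Let $P$ and $Q$ be patterns of the same handedness whose winding numbers are odd multiples of $m$. There is a number $p_0$ such that the knots $P(T_p)\#Q(-T_p)$, for $p>p_0$ prime, are linearly independent in $\cC$.
\end{repmain}

Nothing is assumed about the signs of the individual terms in \eqref{eq:ell}.

\begin{repsign}
If two patterns of the same non-zero even winding number induce the same map on $\cC$, then they have the same handedness.
\end{repsign}

\subsection{Outline of the proof}
The plan has a parallel in the work of Borodzik and Hom \cite{BH} on rational cuspidal curves, which builds on \cite{BL}. There a rational homology ball has a boundary assembled from several algebraic knots. Under a parity assumption, two different invariants of this boundary must vanish: the $d$--invariant and its involutive refinement. For two knots, comparing the invariants forces $V_0$ to be additive, although in general it is not.

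Our rational homology ball is the $2m$--fold cover of $B^4$ branched along a hypothetical slice disk. Its boundary contains many copies of the exterior of one algebraic knot, the lift of $T_p$ to a lens space. The $d$--invariant of the boundary is not additive over these copies. The failure is controlled by a version of $V_0$ which is large in some \spinc{} structures and small in others (Theorem~\ref{thm:surgery}). If it is large on exactly one copy within a satellite, then the sign of $\ell(P)$ decides whether it contributes (Proposition~\ref{prop:estimate}). The parity of the winding number ensures that $\ell(P)\neq0$. We prove this by a count modulo $2$ on a one-manifold with an involution, a geometric counterpart of the count in \cite[Section 7]{BH}.

The \spinc{} structures that we need are not self-conjugate, so the involutive invariants themselves are not available. Our second invariant is instead the Casson--Gordon signature. It is additive over the copies, and its vanishing tells us exactly which of the relevant \spinc{} structures extend over the ball (Lemma~\ref{lem:matching}).

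Several other ingredients have precedents. Large torus knots and definite cobordisms between branched covers of satellites were used in \cite{HP,LMP}. Correction terms in all \spinc{} structures of a branched cover were applied to concordance in \cite{JN}. Casson--Gordon invariants of satellites, taken one prime at a time, were used to prove linear independence in \cite{HKL}.

\section{Invariants of branched covers}

\subsection{Covers of slice disks}\label{sec:covers}
Let $n$ be a power of $2$. The $n$--fold cyclic branched cover $\Sigma_n(J)$ of a knot $J\subset S^3$ is a $\Z/2$--homology sphere. If $J$ is slice, the $n$--fold cover $Z$ of $B^4$ branched along a slice disk is a $\Z/2$--homology ball. The kernel of $H_1(\Sigma_n(J))\to H_1(Z)$ is then a \emph{metabolizer}: it equals its own orthogonal complement under the linking form. See \cite{CG78,CG86}.

For a finite complex $X$ with $b_2(X)=0$ there is a natural isomorphism
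\[
H^2(X;\Z)\cong\Hom(\Tors H_1(X),\Q/\Z).
\]
We use it to let characters act on \spinc{} structures. For a prime $p$, the ring of rational numbers with denominator prime to $p$ is denoted by $\Z_{(p)}$.

\subsection{The $d$--invariant}
Ozsv\'ath and Szab\'o associate a number $d(M,\ft)\in\Q$ with a rational homology sphere $M$ and a \spinc{} structure $\ft$. We use only the following properties.

\begin{theorem}[{\cite[Theorems 1.2 and 9.6]{OS}, \cite[Corollary 1.5]{OSp}}]\label{thm:d}\
\begin{itemize}
\item[(D1)] The $d$--invariant is additive under connected sums and changes sign under orientation reversal. It vanishes if $\ft$ extends over a rational homology ball bounded by $M$.
\item[(D2)] Let $(W,\fs)$ be a \spinc{} cobordism with $b_1(W)=0$ between rational homology spheres $(M_0,\ft_0)$ and $(M_1,\ft_1)$. Then
\[
d(M_1,\ft_1)-d(M_0,\ft_0)-\tfrac14\bigl(c_1(\fs)^2-\sigma(W)\bigr)
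\]
is an even integer. It is non-negative if $W$ is negative definite, and non-positive if $W$ is positive definite.
\item[(D3)] Let $M$ bound a negative definite plumbing $W$ of spheres along a tree. Suppose that at most one vertex has valence greater than the absolute value of its weight. Then $d(M,\ft)$ is the maximum of $\frac14(c_1(\fs)^2+b_2(W))$ over the extensions $\fs$ of $\ft$ to $W$.
\end{itemize}
\end{theorem}

In (D3), the classes $c_1(\fs)$ form a single orbit of characteristic covectors under translation by $2H_2(W)$.

\subsection{Casson--Gordon signatures}
Let $\chi\colon H_1(\Sigma_n(J))\to\Q/\Z$ be a character, with $n$ still a power of $2$. We write $\sgm(J,\chi)$ for the signature $\sigma_1\tau(J,\chi)$ of Casson and Gordon \cite{CG86}. We write $\sigma(M,\chi)$ for their invariant of a three-manifold $M$ with a character \cite{CG78}.

\begin{theorem}\label{thm:cg}
For characters of prime power order the following hold.
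\begin{itemize}
\item[(S1)] If $J$ is slice and $\chi$ vanishes on the kernel of $H_1(\Sigma_n(J))\to H_1(Z)$, then $\sgm(J,\chi)=0$.
\item[(S2)] The invariant $\sgm$ is additive under connected sums, changes sign when $J$ is replaced by $-J$, and vanishes on the trivial character.
\item[(S3)] If the cover of $\Sigma_n(J)$ determined by $\chi$ is a rational homology sphere, then $|\sgm(J,\chi)-\sigma(\Sigma_n(J),\chi)|\le1$.
\item[(S4)] Let $P$ have winding number $w\ne0$ and put $h=\gcd(n,w)$. The manifold $\Sigma_n(P(K))$ is the union of the preimage of $V$ and $h$ copies of the $(n/h)$--fold cyclic cover of the exterior of $K$. Suppose that $\chi$ vanishes on the preimage of $V$, and let $\chi_1,\ldots,\chi_h$ be the characters of $\Sigma_{n/h}(K)$ determined by its restrictions to these copies. Then
\[
\sgm(P(K),\chi)=\sgm(K,\chi_1)+\dots+\sgm(K,\chi_h).
\]
\end{itemize}
\end{theorem}

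Parts (S1) and (S3) are \cite[Theorems 2 and 3]{CG86}. For (S2) see \cite{Gil,Lit}. Part (S4) is the case of Litherland's satellite formula \cite[Theorem 2]{Lit} in which the character on $\Sigma_n(P(U))$ is trivial.

\section{Torus knots and their lifts}

\subsection{Labels of \spinc{} structures}\label{sec:labels}
For a knot $K$, let $\wt K\subset\Sigma_2(K)$ be the branch knot and let $X_K$ be its exterior. The knot $\wt K$ bounds a lift of a Seifert surface. Let $\mu$ and $\lambda$ be its meridian and Seifert longitude. Then $H_1(X_K)=\Z\mu\oplus H_K$, where the torsion subgroup $H_K$ maps isomorphically onto $H_1(\Sigma_2(K))$. Hence restriction identifies the \spinc{} structures on $\Sigma_2(K)$ with those on $X_K$. For $r\in\Q$, let $Y_r(K)$ be the result of $r$--surgery on $\wt K$. We have $X_{-K}=-X_K$ and
\begin{equation}\label{eq:mirror}
Y_r(-K)=-Y_{-r}(K).
\end{equation}

Now let $p=2g+1$ be prime. We represent elements of $\Z/p$ by integers $i$ with $|i|\le g$, and we set
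\begin{equation}\label{eq:G}
G(i)=\frac p2-|i|.
\end{equation}
In particular $G(0)=p/2$ and $G(\pm g)=1/2$.

The manifold $Y=\Sigma_2(T_p)$ is $(+p)$--surgery on the unknot. Let $\fs_0$ be its Spin structure. Let $\fs_i$ be obtained from $\fs_0$ by adding $i$ times the Poincar\'e dual of the meridian of the surgery curve. By \cite[Proposition 4.8]{OS},
\begin{equation}\label{eq:lens}
d(Y,\fs_i)=\frac{(p-2|i|)^2-p}{4p}=\frac{G(i)^2}{p}-\frac14.
\end{equation}
Write $\chi_i$ for the character $\fs_i-\fs_0$. Let $\xi$ be the generator of $H_{T_p}\cong\Z/p$ with $\chi_i(\xi)=i/p$. Up to sign, it is the meridian of the surgery curve.

\begin{definition}
Suppose that a manifold contains a copy of $\pm X_{T_p}$. A \spinc{} structure has \emph{label} $i$ on this copy if its restriction to the copy agrees with that of $\fs_i$.
\end{definition}

\subsection{Surgeries on the lifted knot}
The next result is the only Floer-theoretic calculation in the paper.

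\begin{theorem}\label{thm:surgery}
For every non-zero $r\in\Q$ there is a constant $C_r$ with the following property. If $p$ is an odd prime and $\ft$ is a \spinc{} structure on $Y_r(T_p)$ with label $i$, then $d(Y_r(T_p),\ft)$ differs by at most $C_r$ from
\[
\begin{cases}
G(i)^2/p&\text{if }r<0,\\
G(i)^2/p-G(i)&\text{if }r>0.
\end{cases}
\]
\end{theorem}

We prove it in Section~\ref{sec:proofsurgery}.

\begin{remark}
Comparison with the surgery formula of Ni and Wu \cite{NW} shows that $G(i)$ plays the part of $2V_0$ for the lifted knot in the structure $\fs_i$. The knot Floer homology of such lifts was studied in \cite{ACS,Gri}. Our proof does not use it.
\end{remark}

\subsection{Signatures}
Put $\varphi(i)=\sgm(T_p,\chi_i)$. We need very little information about this function.

\begin{lemma}\label{lem:phi}
We have $\varphi(0)=0$. If $p\ge7$, then $\sum_{i\in\Z/p}\varphi(i)\ne0$.
\end{lemma}
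\begin{proof}
The first claim is part of (S2). For $0<a<p$, the surgery formula \cite[Lemma 3.1]{CG78} gives $\sigma(Y,\chi_a)=\pm\bigl(1-2a(p-a)/p\bigr)$, with a sign independent of $a$. The sum of these numbers has absolute value $\frac13(p^2-1)-(p-1)$, which exceeds $p-1$ for $p\ge7$. The cover determined by $\chi_a$ is $S^3$, so we conclude by (S3).
\end{proof}

\section{Satellites of even winding number}

Throughout this section $m\ge2$ is a power of $2$, and $P$ is a pattern whose winding number $w$ is an odd multiple of $m$.

\subsection{Handedness}
Linking numbers in a $\Z/2$--homology sphere lie in $\Z_{(2)}$, so they can be reduced modulo $2$.

\begin{lemma}\label{lem:parity}
Let $\iota$ be an orientation-preserving involution of a $\Z/2$--homology sphere whose fixed set is a knot $B$. If $\gamma$ is a knot disjoint from $\iota\gamma$, then
\[
\lk(\gamma,\iota\gamma)\equiv\lk(\gamma,B)\pmod 2.
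\]
\end{lemma}
\begin{proof}
The knot $\gamma$ bounds an embedded, possibly non-orientable, surface $F$. Intersections with $F$ compute linking numbers with $\gamma$ modulo $2$. Make $F$ transverse to $B$ and to $\iota\gamma$.

We can also make $F$ transverse to $\iota F$. At a point of $F\cap B$ it is enough to tilt $F$ so that its tangent plane is not the $(-1)$--eigenspace of $d\iota$. Away from $B$, the surface $F$ is immersed in the quotient by $\iota$, and we make this immersion self-transverse.

Now $\Gamma=F\cap\iota F$ is a compact $\iota$--invariant one-manifold. Its boundary consists of the disjoint sets $F\cap\iota\gamma$ and $\iota F\cap\gamma$, which are exchanged by $\iota$. Its fixed points are the points of $F\cap B$. At each of them $\Gamma$ is not tangent to $B$, so $\iota$ acts on $\Gamma$ as a reflection. Thus $\Gamma/\iota$ is a compact one-manifold with $|F\cap\iota\gamma|+|F\cap B|$ boundary points, and this number must be even.
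\end{proof}

\begin{proposition}\label{prop:odd}
We have $\ell(P)\equiv1\pmod 2$. In particular $\ell(P)\neq0$.
\end{proposition}
\begin{proof}
Let $\theta$ generate the deck group of $\Sigma_m(P(U))$ and let $B$ be the branch knot. Then $\ell(P)=\sum_{k=1}^{m-1}\lk(\eta_1,\theta^k\eta_1)$. The terms with indices $k$ and $m-k$ are equal. By Lemma~\ref{lem:parity},
\[
\ell(P)\equiv\lk(\eta_1,\theta^{m/2}\eta_1)\equiv\lk(\eta_1,B)\pmod2.
\]
The knot $B$ bounds a lift of a Seifert surface of $P(U)$, whose intersection number with $\eta_1\cup\dots\cup\eta_m$ is $\pm w$. By symmetry $\lk(\eta_1,B)=\pm w/m$, which is odd.
\end{proof}

For $m=2$ and $m=4$, the parity of $\lk(\eta_1,\theta^{m/2}\eta_1)$ was found in \cite{JKM} by a calculation with linking matrices.

The number $\ell(P)$ does not depend on the orientations of $P$ and $\eta$. Let $\overline P$ be the image of $P$ under a reflection of the $D^2$ factor of $V$. Then $\ell(\overline P)=-\ell(P)$. As $T_p$ is reversible, the mirror image of $P(\pm T_p)$ is $\overline P(\mp T_p)$.

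\subsection{The $2m$--fold cover}\label{sec:2m}
Write $M(K)=\Sigma_{2m}(P(K))$. A meridian of $K$ links $P(K)$ exactly $w$ times, and $w$ has order two in $\Z/2m$. Hence the exterior of $K$ lifts to $m$ copies $X_1,\ldots,X_m$ of $X_K$, and
\[
M(K)=\wt V\cup X_1\cup\dots\cup X_m.
\]
Here $\wt V$ is the preimage of $V$. Neither $\wt V$ nor the curves $\mu_k,\lambda_k\subset\partial X_k\subset\partial\wt V$ depend on $K$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:homology}
H_1(M(K))\cong H_1(M(U))\oplus H_K^{\oplus m},
\end{equation}
where the first summand is the image of $H_1(\wt V)$. An element of the $k$--th copy of $H_K$ has a multiple that bounds inside $X_k$. So the sum \eqref{eq:homology} is orthogonal, and the linking form on each copy of $H_K$ is that of $\Sigma_2(K)$.

For $K=U$, the manifold $X_k$ is a solid torus. Its core $\wt\eta_k$ is the preimage of $\eta_k$ under the double branched cover $M(U)\to\Sigma_m(P(U))$. The curve $\mu_k$ is a framing of $\wt\eta_k$. If we orient $\wt\eta_k$ parallel to $\mu_k$, then $\lambda_k$ is its positive meridian. Let $\Lambda$ be the rational linking matrix of the framed link $\wt\eta_1\cup\dots\cup\wt\eta_m\subset M(U)$.

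\begin{lemma}\label{lem:diagonal}
Every diagonal entry of $\Lambda$ equals $-2\ell(P)$.
\end{lemma}
\begin{proof}
Lifting a rational chain bounded by $\eta_k$ shows that $\Lambda_{kl}=2\lk(\eta_k,\eta_l)$ for $k\ne l$. The cycle $\mu_1+\dots+\mu_m$ bounds the preimage of a meridional disk of $V$, which misses every $\wt\eta_k$. So each row of $\Lambda$ sums to zero. The claim follows, because the deck group permutes the $\eta_k$ transitively.
\end{proof}

\subsection{Correction terms of the cover}
We compare $M(K)$ with a connected sum of surgeries on $\wt K$. Related cobordisms appear in \cite{HP,LMP}.

\begin{lemma}\label{lem:split}
Let $r_1,\ldots,r_m$ be non-zero rational numbers such that the matrix $\Lambda+\diag(1/r_1,\ldots,1/r_m)$ is negative definite. There is a constant $C$, depending only on $P$ and the $r_k$, with the following property. For every knot $K$ and every \spinc{} structure $\ft$ on $M(K)$ there are \spinc{} structures $\ft_k$ on $Y_{r_k}(K)$, agreeing with $\ft$ on $X_k$, such that
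\[
d(M(K),\ft)\le\sum_{k=1}^m d(Y_{r_k}(K),\ft_k)+C.
\]
If the matrix is positive definite, the same holds with the inequality reversed and $C$ replaced by $-C$.
\end{lemma}
\begin{proof}
Write $r_k=a_k/b_k$ in lowest terms, and let $\gamma_k\subset\partial X_k$ be a simple closed curve in the class $a_k\mu_k+b_k\lambda_k$. Let $W$ be obtained from $M(K)\times[0,1]$ by attaching two-handles along the $\gamma_k$, framed by the tori $\partial X_k$. This surgery compresses each torus to a separating sphere, and both sides of the torus become punctured Dehn fillings along $\gamma_k$. The outgoing boundary of $W$ is therefore
\[
M'\#Y_{r_1}(K)\#\dots\#Y_{r_m}(K),
\]
where $M'$ is a Dehn filling of $\wt V$ that does not depend on $K$. After a collar is removed from $X_k$, the cobordism contains $X_k\times[0,1]$.

The group $H_2(W)$ is the kernel of the map $\Z^m\to H_1(M(K))$ given by the $\gamma_k$. By \eqref{eq:homology} it does not depend on $K$. The intersection form is the restriction of the linking matrix of the framed link $\gamma_1\cup\dots\cup\gamma_m$. This matrix does not depend on $K$ either. Indeed, in a rational two-chain in $M(U)$ we may replace the meridional disks of the solid tori by Seifert surfaces of $\wt K$. In $M(U)$ the curve $\gamma_k$, pushed into $X_k$, is homologous there to $a_k\wt\eta_k$. So the matrix has off-diagonal entries $a_ka_l\Lambda_{kl}$ and diagonal entries $a_k^2\Lambda_{kk}+a_kb_k$. It is congruent over $\Q$ to $\Lambda+\diag(1/r_k)$. Hence $W$ is definite, and $M'$ is a rational homology sphere.

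Since $W$ has only two-handles, $\ft$ extends to a \spinc{} structure $\fs$ on $W$. Adding to $\fs$ the Poincar\'e dual of an element of $H_2(W)$ does not change its restriction to the boundary. In this way we move $c_1(\fs)$ into a fixed fundamental domain of the lattice $2H_2(W)$. Then $|c_1(\fs)^2|$ is bounded independently of $K$ and $\ft$. The manifold $M'$ has finitely many $d$--invariants, so the lemma follows from (D1) and (D2).
\end{proof}

\begin{proposition}\label{prop:estimate}
Suppose that $P$ is right-handed. There is a constant $C$, depending only on $P$, with the following property. Let $p$ be an odd prime, and let $\ft$ be a \spinc{} structure on $M(T_p)$ or $M(-T_p)$ with labels $i_1,\ldots,i_m$. Put $G_k=G(i_k)$ and $S=\frac1p\sum_kG_k^2$. Then, respectively,
\begin{gather}
S-\sum_kG_k-C\ \le\ d(M(T_p),\ft)\ \le\ S-\max_kG_k+C,\label{eq:plus}\\
-S-C\ \le\ d(M(-T_p),\ft)\ \le\ -S+\sum_kG_k-\max_kG_k+C.\label{eq:minus}
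\end{gather}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:surgery} and \eqref{eq:mirror}, the $d$--invariants of $Y_r(\pm T_p)$ with label $i_k$ are as follows, up to an error bounded in terms of $r$.
\[
\begin{array}{c|c|c}
&r<0&r>0\\\hline
T_p&G_k^2/p&G_k^2/p-G_k\\
-T_p&-G_k^2/p+G_k&-G_k^2/p
\end{array}
\]
Let $R$ be a large integer depending only on $\Lambda$. If all $r_k$ equal $1/R$, the matrix in Lemma~\ref{lem:split} is positive definite. This gives both lower bounds.

Next fix an index $l$. Take $r_l=1/\ell(P)>0$, and $r_k=-1/R$ for $k\ne l$. By Lemma~\ref{lem:diagonal}, the $l$--th diagonal entry of the matrix is $-\ell(P)<0$. The Schur complement of this entry is a fixed matrix minus $R$ times the identity. So the matrix is negative definite for large $R$. Choosing $l$ with $G_l$ maximal gives both upper bounds. Only finitely many choices of slopes were used, so one constant $C$ serves for all of them.
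\end{proof}

\subsection{Applications to concordance}
Proposition~\ref{prop:estimate} is the main input for the following theorem, which is proved in Section~\ref{sec:proofmain}.

\begin{theorem}\label{thm:main}
Let $m\ge2$ be a power of $2$. Let $P$ and $Q$ be patterns of the same handedness whose winding numbers are odd multiples of $m$. There is a number $p_0$ such that the knots $P(T_p)\#Q(-T_p)$, for $p>p_0$ prime, are linearly independent in $\cC$.
\end{theorem}

By Proposition~\ref{prop:odd} we may always take $Q=P$. This settles Conjecture~\ref{conj:jkm}.

\begin{theorem}\label{thm:conj}
Let $P$ be a pattern of non-zero even winding number. There is a number $p_0$ such that the knots $P(T_p)\#P(-T_p)$, for $p>p_0$ prime, are linearly independent in $\cC$.
\end{theorem}

\begin{corollary}\label{cor:sign}
If two patterns of the same non-zero even winding number induce the same map on $\cC$, then they have the same handedness.
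\end{corollary}
\begin{proof}
Suppose that $P$ and $P'$ have opposite handedness. Let $Q$ be $\overline{P'}$ with its orientation reversed. Then $Q$ has the same handedness as $P$, and $Q(-T_p)=-P'(T_p)$. By Theorem~\ref{thm:main}, the knots $P(T_p)$ and $P'(T_p)$ are not concordant for large primes $p$.
\end{proof}

\section{Examples and discussions}

\subsection{A pattern of winding number $8$}
Consider the pattern of \cite[Example 2.4]{JKM}. The linking numbers between the lifts of $\eta$ vanish in its two-fold and four-fold covers. In the eight-fold cover, the numbers $\lk(\eta_1,\theta^k\eta_1)$ for $k=1,2,3,4$ are $1,0,-1,-1$. Both signs occur, so the criterion of \cite{LMP} does not apply. Here
\[
\ell(P)=2(1+0-1)-1=-1.
\]
The pattern is left-handed, and by Theorem~\ref{thm:conj} it fails \eqref{eq:odd}. For comparison, the $(8,1)$--cable has $\ell=7$ by \cite[Lemma 2.3]{JKM}.

\subsection{The role of the \spinc{} structures}
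In the Spin structure all labels are zero. The upper bounds in \eqref{eq:plus} and \eqref{eq:minus} then add up to $(m-2)p/2+2C$, which obstructs nothing. The estimates become sharp, up to a constant, when all but one of the labels equal $\pm g$. This is why we use the $2m$--fold cover. In the $m$--fold cover the companion contributes no homology, so its $m$ copies cannot be given different labels.

\subsection{The case of odd winding number}
If the winding number is odd, then $m=1$ and the sum \eqref{eq:ell} is empty. The analog of Theorem~\ref{thm:conj} is false in this case: for the patterns of \cite{Mil}, the knots $P(-K)$ and $-P(K)$ are isotopic for all $K$.

\section{Proof of Theorem~\ref{thm:surgery}}\label{sec:proofsurgery}
The statement to be proved is the following.

\begin{repsurg}
For every non-zero $r\in\Q$ there is a constant $C_r$ with the following property. If $p$ is an odd prime and $\ft$ is a \spinc{} structure on $Y_r(T_p)$ with label $i$, then $d(Y_r(T_p),\ft)$ differs by at most $C_r$ from $G(i)^2/p$ if $r<0$, and from $G(i)^2/p-G(i)$ if $r>0$.
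\end{repsurg}

Fix $r$ and write $Y_r=Y_r(T_p)$. By enlarging $C_r$ we may discard finitely many primes, so we assume that $p=2g+1$ is large. The symbol $O(1)$ stands for a quantity bounded in terms of $r$ only. We use negative continued fractions, $[b_1,\ldots,b_l]=b_1-1/[b_2,\ldots,b_l]$.

\subsection*{Step 1. A surgery diagram}
The knot $T_p$ is the link of $x^2=y^p$, so $Y$ is the link of $z^2=x^2-y^p$. In the coordinates $x_1=x+z$ and $x_2=x-z$ this is the singularity $x_1x_2=y^p$, and $\wt T_p$ is the link of the curve $x_1=x_2$. The minimal resolution is a chain of $2g$ spheres of square $-2$. At the middle intersection point there are local coordinates $u,v$ with
\[
y=uv,\qquad x_1=u^gv^{g+1},\qquad x_2=u^{g+1}v^g,
\]
and the strict transform of the curve is $u=v$. Blowing up this point, we see that $Y$ bounds the linear plumbing $W_0$ with weights
\[
\underbrace{-2,\ldots,-2}_{g-1},\,-3,\,-1,\,-3,\,\underbrace{-2,\ldots,-2}_{g-1},
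\]
and that $\wt T_p$ is a meridian of the $(-1)$--sphere.

Each of the two arms has continued fraction $[3,2,\ldots,2]=p/g$. The push-off of $\wt T_p$ that has framing zero in the surgery diagram therefore has linking number $1/(1-2g/p)=p$ with $\wt T_p$ in $Y$. It follows that $Y_r$ is surgery on a $(-1)$--framed unknot and three of its meridians, with coefficients
\begin{equation}\label{eq:seifert}
-p/g,\qquad -p/g,\qquad -(p-r).
\end{equation}

\subsection*{Step 2. Negative slopes}
Let $r<0$ and write $-r=[b_1,\ldots,b_l]$, where $b_1\ge1$ and the other $b_k$ are at least $2$. By \eqref{eq:seifert}, $Y_r$ bounds the plumbing $W$ obtained from $W_0$ by adding a third arm with weights $-(p+b_1),-b_2,\ldots,-b_l$.

The first new handle is attached along the null-homologous knot $\wt T_p$, with framing $-b_1$ relative to its Seifert surface. Hence $H_2(W)$ is the orthogonal sum of $H_2(W_0)$ and the linear lattice with weights $-b_1,\ldots,-b_l$. The latter is negative definite and independent of $p$.

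Property (D3) applies to both $W$ and $W_0$. Every extension of $\ft$ to $W$ restricts to $\fs_i$ on $Y$, and we can maximize in the two summands separately. Thus $d(Y_r,\ft)=d(Y,\fs_i)+O(1)$. By \eqref{eq:lens} this proves the theorem for $r<0$.

\subsection*{Step 3. The lattice for positive slopes}
From now on $r>0$. Take the mirror image of the diagram \eqref{eq:seifert} and perform a negative Rolfsen twist on each meridian. This presents $-Y_r$ by a $(-2)$--framed unknot and three meridians with coefficients
\[
-\frac p{g+1},\qquad-\frac p{g+1},\qquad-\frac{p-r}{p-r-1}.
\]
We have $p/(g+1)=[2,g+1]$. Fix an integer $q>r+1$ and write $\frac{q-r}{q-r-1}=[b_1,\ldots,b_l]$ with all $b_k\ge2$. For $p>q$, the expansion of $\frac{p-r}{p-r-1}$ consists of $p-q$ twos followed by $b_1,\ldots,b_l$. The resulting star-shaped plumbing is negative definite, because its orbifold Euler number is $\frac1p-\frac1{p-r}<0$. It satisfies the hypothesis of (D3).

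Let $L$ be its intersection lattice with the sign reversed. So $L$ is positive definite, and adjacent vertices have product $-1$. By (D1) and (D3),
\begin{equation}\label{eq:dlattice}
d(Y_r,\ft)=\tfrac14\bigl(\min|c|^2-\rk L\bigr),
\end{equation}
where $c\in L\otimes\R$ ranges over one orbit $\mathcal O$ of characteristic covectors under translation by $2L$.

Put $N=p-q+3$. The $p-q$ twos, the central vertex and its neighbors on the two short arms form the root system $D_N$. We write these vertices as
\[
e_1-e_2,\ \ldots,\ e_{N-2}-e_{N-1},\quad e_{N-1}+e_N,\quad e_{N-1}-e_N,
\]
where $e_1,\ldots,e_N$ is an orthonormal basis of a subspace $\R^N\subset L\otimes\R$. There are two vertices $v_\pm$ of square $g+1$, adjacent to $e_{N-1}\pm e_N$. The remaining vertices $z_1,\ldots,z_l$ have squares $b_1,\ldots,b_l$, and $z_1$ is adjacent to $e_1-e_2$. In particular $\rk L=p+O(1)$.

The orthogonal projection to $\R^N$ sends $v_\pm$ to $-\frac12(e_1+\dots+e_{N-1}\pm e_N)$, sends $z_1$ to $-e_1$, and kills the other $z_k$. Define
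\begin{gather*}
f=v_+-v_-+e_N,\qquad h_0=v_++v_-+e_1+\dots+e_{N-1},\\
h_1=z_1+e_1,\qquad h_k=z_k\quad(2\le k\le l).
\end{gather*}
These vectors are orthogonal to $\R^N$. One computes
\[
|f|^2=p,\qquad f\cdot v_\pm=\pm p/2,\qquad f\cdot z_k=0,
\]
so $f$ is orthogonal to all the $h_k$. The vectors $h_0,\ldots,h_l$ span a linear lattice $E$ with squares $q-1,\,b_1-1,\,b_2,\ldots,b_l$ and consecutive products $-1$. Note that $E$ does not depend on $p$.

Decompose a characteristic covector as $c=c_D+\frac apf+c_E$, with $c_D\in\R^N$, $a=c\cdot f$ and $c_E\in E\otimes\R$. Then
\begin{equation}\label{eq:norm}
|c|^2=|c_D|^2+\frac{a^2}p+|c_E|^2.
\end{equation}
The vector $c_D$ has even product with every root, so its coordinates are integers of a common parity. As $c\cdot v_+\equiv c\cdot v_-\pmod2$, the number $a$ is an integer of that same parity. Finally $c\cdot h_k\in\Z$, so $c_E$ lies in the dual lattice of $E$.

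\subsection*{Step 4. The shortest covector}
Translation by $2L$ changes $a$ by multiples of $p$. So there is a unique integer $j$ with $|j|\le g$ such that $a\equiv2j\pmod p$ for all $c\in\mathcal O$. We claim that
\begin{equation}\label{eq:min}
\min_{c\in\mathcal O}|c|^2=4j^2/p+O(1).
\end{equation}

If $a$ is even, then $a\equiv2j\pmod{2p}$. Hence $|a|\ge2|j|$, and $|c|^2\ge4j^2/p$ by \eqref{eq:norm}. If $a$ is odd, then all coordinates of $c_D$ are odd, and $|c|^2\ge N>4j^2/p-q$. This gives the lower bound.

For the upper bound, start with any $c\in\mathcal O$. Adding $2v_+$ raises $a$ by $p$, so we can arrange that $a=2j$. Next add even multiples of $v_++v_-$ and of the $z_k$, to move $c_E$ into a fixed fundamental domain of $2E$. This does not change $a$, so now $c_D\in2\Z^N$. Adding an element of $2D_N$, we make $c_D$ equal to $0$ or $2e_1$. This proves \eqref{eq:min}.

By \eqref{eq:dlattice} and \eqref{eq:G} we obtain
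\[
d(Y_r,\ft)=\frac{j^2}p-\frac p4+O(1)=\frac{G(j)^2}p-G(j)+O(1).
\]

\subsection*{Step 5. Identifying the label}
It remains to see that $|j|=|i|$. Since $p$ is large, it divides neither $\det E$ nor the numerator of $r$. By \eqref{eq:dlattice} and \eqref{eq:norm},
\[
d(Y_r,\ft)\equiv j^2/p\pmod{\Z_{(p)}}.
\]
On the other hand, consider the cobordism from $Y$ to $Y_r$ given by two-handles along $\wt T_p$ and a chain of meridians, framed according to a continued fraction expansion of $r$. As $\wt T_p$ is null-homologous, the determinant of its intersection form is the numerator of $r$, up to sign. The structure $\ft$ extends over this cobordism. Any extension restricts to $\fs_i$ on $Y$ and has $c_1^2\in\Z_{(p)}$. By (D2) and \eqref{eq:lens},
\[
d(Y_r,\ft)\equiv d(Y,\fs_i)\equiv i^2/p\pmod{\Z_{(p)}}.
\]
Therefore $i^2\equiv j^2\pmod p$. As $p$ is prime and $|i|,|j|\le g$, we get $|i|=|j|$.\qed

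\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
We now prove the main theorem, which reads as follows.

\begin{repmain}
Let $m\ge2$ be a power of $2$. Let $P$ and $Q$ be patterns of the same handedness whose winding numbers are odd multiples of $m$. There is a number $p_0$ such that the knots $P(T_p)\#Q(-T_p)$, for $p>p_0$ prime, are linearly independent in $\cC$.
\end{repmain}

\subsection*{Step 1. Setting up}
Put $J_p=P(T_p)\#Q(-T_p)$. Its mirror image is $\overline Q(T_p)\#\overline P(-T_p)$, so we may assume that both patterns are right-handed. Let $C\ge0$ be a constant for which Proposition~\ref{prop:estimate} holds for both $P$ and $Q$. Choose $p_0$ larger than $2m(m+4C)$ and larger than the orders of $H_1(\Sigma_{2m}(P(U)))$ and $H_1(\Sigma_{2m}(Q(U)))$. In particular $p_0>7$.

Suppose that a non-trivial linear combination $J$ of the knots $J_p$ with $p>p_0$ is slice. Replacing $J$ by $-J$ if necessary, we can write $J=nJ_p\#J'$, where $n>0$ and $J'$ involves only primes other than $p$. Let $Z$ be the $2m$--fold cover of $B^4$ branched along a slice disk for $J$.

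By \eqref{eq:homology}, the group $H_1(\Sigma_{2m}(J'))$ has no $p$--torsion. The manifold $\Sigma_{2m}(nJ_p)$ contains $nm$ copies of $X_{T_p}$ and $nm$ copies of $-X_{T_p}$. Index them by sets $I_+$ and $I_-$, and put $\epsilon_\alpha=\pm1$ for $\alpha\in I_\pm$. Each of $I_+$ and $I_-$ is divided into $n$ \emph{blocks} of size $m$, one for each summand $P(T_p)$ or $Q(-T_p)$.

Let $\xi_\alpha$ be the copy of the generator $\xi$ indexed by $\alpha$. By Section~\ref{sec:2m}, the $p$--primary part of $H_1(\Sigma_{2m}(J))$ is a vector space over $\Z/p$ with orthogonal basis $\{\xi_\alpha\}$. The self-linking of $\xi_\alpha$ is $\epsilon_\alpha u/p$, where $u$ is a unit modulo $p$ that does not depend on $\alpha$.

Let $\cM$ be the $p$--primary part of the kernel of $H_1(\Sigma_{2m}(J))\to H_1(Z)$. By Section~\ref{sec:covers} it is isotropic and has dimension $nm$. Let $A$ be the space of characters of $H_1(\Sigma_{2m}(J))$ of order dividing $p$ that vanish on $\cM$. It also has dimension $nm$. Define linear functions $a_\alpha\colon A\to\Z/p$ by
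\[
\chi(\xi_\alpha)=a_\alpha(\chi)/p.
\]
They span the dual space of $A$. A combination $\sum c_\alpha a_\alpha$ vanishes on $A$ if and only if $\sum c_\alpha\xi_\alpha\in\cM$.

\subsection*{Step 2. The structure of the metabolizer}
By (S1), (S2) and (S4), every $\chi\in A$ satisfies
\begin{equation}\label{eq:cgsum}
\sum_{\alpha\in I_+\cup I_-}\epsilon_\alpha\,\varphi(a_\alpha(\chi))=0.
\end{equation}

\begin{lemma}\label{lem:matching}
The functions $a_\beta$ with $\beta\in I_-$ form a basis of the dual space of $A$. There is a bijection $\pi\colon I_-\to I_+$ such that $a_{\pi(\beta)}=\pm a_\beta$ for each $\beta\in I_-$.
\end{lemma}
\begin{proof}
No $\xi_\alpha$ is isotropic, so no $a_\alpha$ is zero. Call two indices equivalent if the corresponding functions are proportional. For an equivalence class $\Omega$, set
\[
F_\Omega=\sum_{\alpha\in\Omega}\epsilon_\alpha\,\varphi\circ a_\alpha\colon A\to\R.
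\]
Give $A$ the uniform probability measure. A non-zero linear function on $A$ is uniformly distributed, and two non-proportional ones are independent. Hence the $F_\Omega$ are pairwise independent, and the variance of their sum is the sum of their variances. By \eqref{eq:cgsum} each $F_\Omega$ is constant. Evaluating at $\chi=0$ shows that $F_\Omega=0$.

The mean of $F_\Omega$ is $\sum_{\alpha\in\Omega}\epsilon_\alpha$ times the mean of $\varphi$, and the latter is non-zero by Lemma~\ref{lem:phi}. So every class contains equally many elements of $I_+$ and of $I_-$. In particular there are at most $nm$ classes. There are also at least $nm$, because the $a_\alpha$ span a space of dimension $nm$. Thus every class consists of one $\beta\in I_-$ and one $\pi(\beta)\in I_+$, and the $a_\beta$ form a basis.

Finally, if $a_{\pi(\beta)}=c\,a_\beta$, then $\xi_{\pi(\beta)}-c\,\xi_\beta\in\cM$. The self-linking $(1-c^2)u/p$ of this element vanishes in $\Q/\Z$, so $c=\pm1$.
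\end{proof}

\subsection*{Step 3. Equality of correction terms}
The $\Z/2$--homology ball $Z$ has a Spin structure $\fs$. For $\chi\in A$ put $\ft_\chi=\fs|_{\partial Z}+\chi$. The character $\chi$ vanishes on the kernel of $H_1(\partial Z)\to H_1(Z)$. It therefore extends over $Z$, and so does $\ft_\chi$. By (D1) we have $d(\partial Z,\ft_\chi)=0$.

The restriction of $\ft_\chi$ to $\Sigma_{2m}(J')$ does not depend on $\chi$. By additivity,
\begin{equation}\label{eq:constant}
\Delta(\chi):=d\bigl(\Sigma_{2m}(nJ_p),\ft_\chi\bigr)\quad\text{does not depend on }\chi\in A.
\end{equation}

Since $p$ is odd, $\fs$ has label $0$ on every copy of $\pm X_{T_p}$. So the labels of $\ft_\chi$ are the numbers $a_\alpha(\chi)$. The number $\Delta(\chi)$ is a sum of $2n$ terms, one for each block. We estimate them by \eqref{eq:plus} for the blocks of $I_+$, and by \eqref{eq:minus} for the blocks of $I_-$. By Lemma~\ref{lem:matching} we have $G(a_{\pi(\beta)}(\chi))=G(a_\beta(\chi))$ for all $\beta$. Hence the terms $S$ cancel when the estimates are added.

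\subsection*{Step 4. Two characters}
By Lemma~\ref{lem:matching} we may prescribe the labels on $I_-$ freely.

First let $\chi'$ have all these labels equal to $g$. Then $G=1/2$ on every copy. The lower bounds in \eqref{eq:plus} and \eqref{eq:minus} give
\[
\Delta(\chi')\ge-\frac{nm}2-2nC.
\]

Next let $\chi''$ have, in each block of $I_-$, one label equal to $0$ and the others equal to $g$. In each such block $\sum_kG_k-\max_kG_k=(m-1)/2$. There are $n$ indices in $I_+$ with label $0$. They meet at least $n/m$ blocks, and in each of those $\max_kG_k=p/2$. The upper bounds in \eqref{eq:plus} and \eqref{eq:minus} give
\[
\Delta(\chi'')\le-\frac nm\cdot\frac p2+\frac{n(m-1)}2+2nC.
\]

By \eqref{eq:constant} we have $\Delta(\chi')=\Delta(\chi'')$. Dividing by $n$, we obtain $p\le2m(m+4C)$. This contradicts the choice of $p_0$.\qed

\end{document}
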